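\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\kk{\Bbbk}
\def\pp{\mathfrak p}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\hG#1{h_G\langle#1\rangle}
\def\hT#1{h_T\langle#1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}

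\begin{document}

\title[Quotient criteria for syzygies]{Quotient criteria for syzygies\\ beyond locally standard torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz's quotient criterion describes the syzygy order of the real equivariant cohomology of a locally standard torus action. We extend it to all smooth actions of finite type of a compact connected Lie group~$G$, on manifolds and on locally orientable orbifolds. The general criterion involves the orbit space and certain finite branched covers of its strata. We show that the orbit space alone suffices for all actions if and only if $G$ is a torus or has rank~one. For effective torus actions on manifolds we also give a criterion modulo each prime, with no condition on the isotropy groups. It follows that the stratified orbit space determines the syzygy order of such an action over every field and over the integers.
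\end{abstract}

\maketitle

\section{Introduction}

A finitely generated module~$M$ over a polynomial ring~$R$ is a \emph{$j$-th syzygy} if it fits into an exact sequence
\begin{equation}
 0\to M\to F_1\to\dots\to F_j
\end{equation}
whose other terms are free of finite rank. The supremum of these~$j$ is the \emph{syzygy order} of~$M$. The cases $j=1$ and $j=2$ describe torsion-free and reflexive modules, and free modules have infinite order. For the equivariant cohomology of a space, the syzygy order tells how much of the Atiyah--Bredon sequence is exact. This was proved by Allday--Franz--Puppe for tori \cite{AFP1}, \cite{AFP3} and, in characteristic~$0$, by Franz for compact connected Lie groups \cite{F:nonab}.

Franz's quotient criterion \cite[Thm.~1.3]{F:quot} computes the syzygy order of a locally standard torus action from the homology of the faces of the orbit space. It uses real coefficients. Other torus actions with connected isotropy groups are covered after a sequence of blow-ups, which changes the orbit space. Chaves \cite{Chaves} has proved the mod~$2$ analogue for locally standard actions of $2$-tori. In this paper we ask how far the underlying principle reaches: for which groups, actions and coefficients does the orbit space determine the syzygy order?

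Let $G$ be a compact connected Lie group with maximal torus~$T$ of rank~$r$. Let $X$ be a $G$-manifold or a locally orientable $G$-orbifold of finite type (Section~\ref{sec:assumptions}); it need not be compact or orientable. We filter $X$ and $Q=X/G$ by
\begin{equation}\label{eq:filtration}
 X_i=\{\,x\in X\mid \rank G_x\ge r-i\,\},\qquad Q_i=X_i/G.
\end{equation}
For a closed subset~$P\subset Q$ put $P_i=P\cap Q_i$. To a map~$f\colon S\to Q$ we attach the complex
\begin{equation}\label{eq:B-intro}
 B^i(P,S)=H_c^{*+i}\bigl(P_i\setminus P_{i-1};\,Rf_*\omega_S\bigr),
\end{equation}
whose differentials are connecting homomorphisms. Here $\omega_S$ is the dualizing complex, so that the cohomology of~$Rf_*\omega_S$ over an open set~$U$ is the Borel--Moore homology of~$f^{-1}(U)$. Section~\ref{sec:complexes} contains a definition without sheaves.

For a torus~$K\subset G$ with centralizer~$Z(K)$ and normalizer~$N(K)$ we set
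\begin{equation}
 X^{(K)}=\{\,x\mid K\text{ is a maximal torus of }G_x\,\},\qquad S_K=X^{(K)}/Z(K).
\end{equation}
The natural map $f_K\colon S_K\to Q$ identifies the quotient of~$S_K$ by the finite group $W_K=N(K)/Z(K)$ with an open and closed subset of~$Q_m\setminus Q_{m-1}$, where $m=r-\dim K$.

\begin{theorem}\label{thm:zero}
Let $j\ge0$. Then $H_G^*(X;\R)$ is a $j$-th syzygy over~$H^*(BG;\R)$ if and only if $H^i(B^*(Q,S_K))=0$ for all tori~$K\subset G$ and all $i>\max(r-\dim K-j,0)$.
\end{theorem}

For a locally standard torus action this is Franz's criterion. For a general torus action each~$f_K$ is an inclusion, so neither blow-ups nor connected isotropy groups are needed. This includes the extension to orbifolds that was expected in~\cite[Sec.~1]{F:quot}. For non-abelian groups one would like to dispense with the covers~$S_K$. We determine the groups for which this is possible.

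\begin{theorem}\label{thm:classification}
Take real coefficients.
\begin{enumroman}
\item\label{cl1} If $G$ is a torus or has rank~$1$, then the syzygy order of~$H_G^*(X)$ depends only on the filtered topological space~$Q$. For any other~$G$ the same is true among the actions for which $X_{r-1}$ has codimension greater than $\dim G/T$.
\item\label{cl2} If $G$ is non-abelian of rank at least~$2$, then there are closed connected orientable $G$-manifolds $X$ and~$X'$ with the same orbit space, and equivariantly diffeomorphic over a neighbourhood of each of its points, such that $H_G^*(X)$ is free and $H_G^*(X')$ has torsion. In both, the points with infinite isotropy form a set of codimension~$2$.
\end{enumroman}
\end{theorem}

In particular, the codimension bound in~\ref{cl1} is sharp for groups such as $U(2)$, where $\dim G/T=2$.

Now let $G=T$, and let $p$ be a prime. We define the filtration~\eqref{eq:filtration} by means of the $p$-rank of~$T_x$. A \emph{face of rank~$m$} is the closure of a component of~$Q_m\setminus Q_{m-1}$, and we write $\dot Q=Q\setminus Q_{r-1}$. If isotropy groups are disconnected, then a face does not determine the mod~$p$ syzygy order of the submanifold above it (Section~\ref{sec:hypotheses}). The missing information turns out to lie in the way the top stratum~$\dot Q$ approaches the face.

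\begin{theorem}\label{thm:p}
Let $T$ act effectively on a connected manifold~$X$ of finite type, and let $j\ge0$. Then $H_T^*(X;\F_p)$ is a $j$-th syzygy if and only if $H^i(B^*(P,\dot Q))=0$ for all faces~$P$ and all $i>\max(\rank P-j,0)$.
\end{theorem}

\begin{corollary}\label{thm:Z}
Let $X$ and~$X'$ be connected effective $T$-manifolds of finite type over~$\Z$. Suppose that there is a homeomorphism $X/T\to X'/T$ under which corresponding orbits have abstractly isomorphic isotropy groups. Then $H_T^*(X)$ and $H_T^*(X')$ have the same syzygy order over every field and over~$\Z$.
\end{corollary}

Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:complexes} we introduce the complexes~$B^*(P,S)$ and their equivariant counterparts. Characteristic~$0$ is treated in Section~\ref{sec:zero}, other coefficients in Section~\ref{sec:p}. We compare our results with the literature in Section~\ref{sec:previous} and construct the counterexamples in Section~\ref{sec:examples}.

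\section{Preliminaries}\label{sec:prelim}

\subsection{Standing assumptions}\label{sec:assumptions}

We use sheaf cohomology with coefficients in a field~$\kk$. Extending the field does not change syzygy orders, so we work in one of the following two settings.
\begin{itemize}
\item[$(0)$] $\kk=\R$, the group~$G$ is compact connected of rank~$r$, and $X$ is a $G$-manifold or a locally orientable $G$-orbifold.
\item[$(p)$] $\kk=\F_p$, the group~$G=T$ is a torus of rank~$r$, and $X$ is a $T$-manifold. The rank of a closed subgroup~$\Gamma\subset T$ means the $\F_p$-dimension of $\Gamma[p]=\{\,g\in\Gamma\mid g^p=1\,\}$.
\end{itemize}
Actions are smooth, and $X$ is second countable, without boundary and of dimension~$n$. We assume it to be of \emph{finite type}, meaning that its orientation double cover~$\tilde X$ has finitely generated homology over the coefficient ring. This is automatic for compact~$X$. In setting~$(0)$ it implies that $X^{(K)}$ is non-empty for only finitely many conjugacy classes of tori \cite[Thm.~7.7]{F:nonab}.

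We write $\pi\colon X\to Q$ for the quotient map, $\tilde\kk$ for the orientation system of~$X$, and $R=H^*(BG)$. For other connected groups~$K$ we put $R_K=H^*(BK)$. The shift~$M[d]$ raises degrees by~$d$.

\subsection{Syzygies and pure modules}

A finitely generated module~$M$ over a polynomial ring with coefficients in~$\kk$ or~$\Z$ is a $j$-th syzygy if and only if
\begin{equation}\label{eq:depth}
 \depth M_\pp\ge\min(j,\height\pp)\qquad\text{for all primes~$\pp$,}
\end{equation}
see \cite[Prop.~16.33]{BV}. By the Auslander--Buchsbaum formula, \eqref{eq:depth} says that $\Ext^i_R(M,R)_\pp=0$ for $i>\max(\height\pp-j,0)$. Equivalently,
\begin{equation}\label{eq:syz-ext}
 \height\pp\ge i+j\qquad\text{for all $i\ge1$ and all $\pp\in\Supp\Ext_R^i(M,R)$.}
\end{equation}

We call an $R$-module, finitely generated or not, \emph{$d$-pure} if each non-zero element generates a submodule of Krull dimension~$d$. This property passes to submodules and finite direct sums.

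\begin{lemma}\label{thm:pure}
\leavevmode
\begin{enumroman}
\item\label{pure1} Let $R''$ and~$R'$ be positively graded polynomial rings such that $R''\otimes R'$ is a finite $R$-algebra. If $V$ is a graded $R'$-module concentrated in finitely many degrees, then the $R$-module $R''\otimes V$ is $(\dim R'')$-pure.
\item\label{pure2} Suppose we are given exact triangles $M_{m-1}\to M_m\to N_m\to M_{m-1}$ of $R$-modules for $0\le m\le r$, where $M_{-1}=0$ and $N_m$ is $(r-m)$-pure. Then all connecting maps $N_m\to M_{m-1}$ vanish.
\end{enumroman}
\end{lemma}

\begin{proof}
\ref{pure1} The kernel of $R''\otimes R'\to R''$ acts nilpotently, and non-zero elements of~$R''$ act injectively. So every element outside this kernel acts injectively. The annihilator in~$R$ of a non-zero element therefore has radical $\ker(R\to R'')$, and $R''$ is finite over~$R$.

\ref{pure2} By induction, $M_{m-1}$ is an iterated extension of $N_0,\dots,N_{m-1}$. Each of its non-zero elements thus generates a submodule of dimension greater than~$r-m$, so it cannot come from~$N_m$.
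\end{proof}

\subsection{Equivariant Borel--Moore homology}

Let $Y$ be a finite-dimensional, locally compact, separable metrizable space. We write $h^q(Y)$ for its Borel--Moore homology in degree~$-q$, that is, the dual of~$H_c^{-q}(Y)$. If a compact Lie group~$\Gamma$ acts on~$Y$, we set
\begin{equation}
 h_\Gamma^q(Y)=h^{q-\dim E}\bigl((E\times Y)/\Gamma\bigr).
\end{equation}
Here $E$ is a sufficiently highly connected complex Stiefel manifold on which $\Gamma$ acts freely through a faithful unitary representation. Up to indexing, this is the construction of Edidin--Graham \cite[Sec.~2.8]{EG}. We use the following standard properties, which come from the usual theorems of sheaf theory \cite{Bredon:sheaf} applied to~$(E\times Y)/\Gamma$. They require no finiteness of homology.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $h_\Gamma(Y)$ is a module over~$H_\Gamma^*(Y)$ and covariant for proper equivariant maps. For a $\Gamma$-stable open set~$U$ there is a long exact sequence
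\[
 \dots\to h^q_\Gamma(Y\setminus U)\to h^q_\Gamma(Y)\to h^q_\Gamma(U)\xrightarrow{\ \partial\ } h^{q+1}_\Gamma(Y\setminus U)\to\cdots.
\]
\item\label{H2} A proper equivariant surjection with acyclic fibres induces an isomorphism. If $\kk=\R$ and a finite group~$W$ acts on~$Y$, commuting with~$\Gamma$, then $h_\Gamma(Y/W)=h_\Gamma(Y)^W$.
\item\label{H3} For a closed subgroup~$\Delta$ one has $h_\Gamma(\Gamma\times_\Delta Y)=h_\Delta(Y)$. If $\Delta$ is normal and acts on the $\Gamma$-space~$Y$ with finite isotropy groups of order invertible in~$\kk$, then $h_\Gamma(Y)=h_{\Gamma/\Delta}(Y/\Delta)$.
\item\label{H4} If $\Delta$ is abelian and acts trivially, then $h_{\Delta\times\Gamma}(Y)=H^*(B\Delta)[\dim\Delta]\otimes h_\Gamma(Y)$.
\item\label{H5} For $G$-stable open sets $V\subset U\subset X$, Poincaré--Lefschetz duality gives
\[
 h_G(U\setminus V)=H_G^*(U,V;\tilde\kk)[\dim G-n].
\]
\end{enumerate}
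Up to signs, these isomorphisms commute with the maps in~\ref{H1}. For a locally closed set~$D\subset Q$ we abbreviate $\hG D=h_G(\pi^{-1}(D))$.

\subsection{The Atiyah--Bredon complex}

We need the version with compact supports and twisted coefficients,
\begin{equation}
 AB_c^i(X)=H_{G,c}^{*+i}(X_i\setminus X_{i-1};\tilde\kk),
\end{equation}
with the connecting homomorphisms as differentials.

\begin{theorem}[Allday--Franz--Puppe, Franz]\label{thm:ext}
In both settings there are isomorphisms of graded $R$-modules
\[
 H^i(AB_c^*(X))\cong\Ext_R^i(H_G^*(X),R)[n].
\]
\end{theorem}

This combines the $\Ext$~description of the cohomology of the Atiyah--Bredon complex with equivariant Poincaré duality. See \cite[Prop.~3.2, Cor.~4.6]{AFP2} for tori in characteristic~$0$, \cite[Thm.~1.3, Secs.~3 and~6]{F:nonab} for general~$G$, and \cite[Secs.~7 and~8]{AFP3} for characteristic~$p$. In characteristic~$p$ we will only use that the two sides have the same Hilbert series. For this purpose the versions for~$T$ and for~$T[p]$ are equivalent, because passing to~$T[p]$ tensors both sides with~$H^*(T/T[p])$.

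\section{Complexes on the orbit space}\label{sec:complexes}

Let $P\subset Q$ be closed, and let $f\colon S\to Q$ be a continuous map. We define
\begin{equation}\label{eq:B}
 B^i(P,S)=\varinjlim_{U,\,C}\,h^{*+i}\bigl(f^{-1}(U\cap C)\bigr).
\end{equation}
Here $U$ runs through the open neighbourhoods of~$P_i$ in~$Q$, and $C$ through the compact subsets of~$Q\setminus P_{i-1}$. The transition maps restrict to smaller~$U$ and push forward to larger~$C$. The differential is induced by
\[
 \partial\colon h^{*+i}(f^{-1}(U\cap C))\to h^{*+i+1}(f^{-1}(C\setminus U)).
\]
The target is the term of the system for~$B^{i+1}(P,S)$ indexed by the open set~$Q$ and the compact set~$C\setminus U$. The differential vanishes on terms with~$U=Q$, so its square is zero.

For a bounded below complex of sheaves~$\FF$ on~$Q$ we also consider the complex
\[
 B^i(P;\FF)=H_c^{*+i}(P_i\setminus P_{i-1};\FF)=\varinjlim_{U,\,C}H^{*+i}(U,U\setminus C;\FF),
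\]
where the second equality is tautness. For $\FF=Rf_*\omega_S$ the terms on the right are those of~\eqref{eq:B}. This identifies \eqref{eq:B} with~\eqref{eq:B-intro}.

For a locally closed subset~$S\subset Q$ there is an equivariant analogue
\begin{equation}
 A^i(P,S)=\varinjlim_{U,\,C}\,h_G^{*+i}\langle S\cap U\cap C\rangle,
\end{equation}
which is a complex of $R$-modules. By~\ref{H5} and tautness,
\begin{equation}\label{eq:A-AB}
 A^i(P,Q)=H_{G,c}^{*+i}\bigl(\pi^{-1}(P_i\setminus P_{i-1});\tilde\kk\bigr)[\dim G-n].
\end{equation}
In particular, $A^*(Q,Q)=AB_c^*(X)[\dim G-n]$.

\begin{lemma}\label{thm:stratum}
Let $D\subset Q$ be locally closed, and write $D_m=D\cap Q_m$.
\begin{enumroman}
\item\label{str1} In setting~$(0)$ there is an isomorphism
\[
 \hG{D_m\setminus D_{m-1}}\cong\bigoplus_K\Bigl(R_K[\dim K]\otimes h(f_K^{-1}(D))\Bigr)^{W_K},
\]
compatible with the maps in~\ref{H1} as $D$ varies. The sum is over conjugacy classes of tori of dimension~$r-m$, and $W_K$ acts semilinearly over~$R_K$.
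\item\label{str2} In both settings, $\hG{D_m\setminus D_{m-1}}$ is $(r-m)$-pure.
\end{enumroman}
\end{lemma}

\begin{proof}
By the slice theorem, the isotropy groups near~$x$ are conjugate to subgroups of~$G_x$. In setting~$(0)$, the space $X_m\setminus X_{m-1}$ is therefore the topological disjoint union of the finitely many sets~$GX^{(K)}$ with $\dim K=r-m$. Fix~$K$, and put $Y=\pi^{-1}(D)\cap GX^{(K)}$, $Z=Z(K)$ and $N=N(K)$. The map
\[
 G\times_N Y^K\to Y
\]
is proper and surjective. Its fibre over~$x\in Y^K$ is the space $G_x^0/N_{G_x^0}(K)$ of maximal tori of~$G_x$, which is acyclic over~$\R$. By \ref{H2} and~\ref{H3},
\[
 h_G(Y)=h_G(G\times_ZY^K)^{W_K}=h_Z(Y^K)^{W_K}.
\]
The projection $G\times_ZY^K\to G/Z$ is $W_K$-equivariant. Hence the action of~$W_K$ is semilinear over $H_G^*(G/Z)=R_Z$.

The group~$Z$ is connected and contains $K$ in its centre. Let $Z'\subset Z$ be the connected normal subgroup whose Lie algebra is the orthogonal complement of that of~$K$, taken with respect to the trace form of a faithful representation of~$G$. It is closed because this form is rational on the Lie algebra of a maximal torus, and it is normalized by~$N$. Multiplication $K\times Z'\to Z$ is a finite covering. Thus $R_Z=R_K\otimes R_{Z'}$, and both factors are $W_K$-stable. For $x\in Y^K$ the group~$Z_x$ has the central maximal torus~$K$, so that $Z_x^0=K$. Consequently $Z'$ acts on~$Y^K$ with finite isotropy groups, and \ref{H3} and~\ref{H4} give
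\[
 h_Z(Y^K)=h_{K\times Z'}(Y^K)=R_K[\dim K]\otimes h(Y^K/Z).
\]
Since $Y^K/Z=f_K^{-1}(D)$, this proves~\ref{str1}. The last factor is an $R_{Z'}$-module concentrated in finitely many degrees, and $R_Z$ is finite over~$R$. So \ref{str2} follows from Lemma~\ref{thm:pure}\,\ref{pure1}.

In setting~$(p)$, the subgroup~$T_x[p]$ is locally constant on~$X_m\setminus X_{m-1}$. Let $Y$ be the part of~$\pi^{-1}(D)$ where it equals a given group~$K$ of rank~$r-m$. Choose a splitting
\begin{equation}\label{eq:splitting}
 T=T''\times T'\qquad\text{with}\qquad K=T''[p].
\end{equation}
Then $T'$ acts on~$Y$ with finite isotropy groups of order prime to~$p$. The torus bundle $(E\times Y)/(K\times T')\to(E\times Y)/T$ has Euler classes divisible by~$p$. Its Gysin sequences therefore give an injection
\[
 h_T(Y)\hookrightarrow h_{K\times T'}(Y)=H^*(BK)\otimes h(Y/T'),
\]
up to a shift. As $H^*(BK)$ is free of finite rank over~$R_{T''}$, Lemma~\ref{thm:pure}\,\ref{pure1} applies again.
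\end{proof}

Applying Lemma~\ref{thm:pure}\,\ref{pure2} to the sequences~\ref{H1}, we get a version of Duflot's sequences \cite{Duflot}, compare \cite[Prop.~4.3]{AFP2}. What matters for us is that $D$ is arbitrary.

\begin{lemma}\label{thm:duflot}
For every locally closed~$D\subset Q$ and every~$m$, the sequence
\[
 0\to\hG{D_{m-1}}\to\hG{D_m}\to\hG{D_m\setminus D_{m-1}}\to0
\]
is exact.\qed
\end{lemma}

\section{A filtration of the Atiyah--Bredon complex}\label{sec:zero}

In this section we are in setting~$(0)$. The following result takes the place of the direct sum decomposition in \cite[Thm.~5.4]{F:quot}.

\begin{theorem}\label{thm:filtration}
For each~$i$, the module $\Ext_R^i(H_G^*(X),R)[\dim G]$ has an increasing filtration by submodules whose $m$-th quotient, for $0\le m\le r$, is
\begin{equation}\label{eq:graded}
 \bigoplus_K\Bigl(R_K[\dim K]\otimes H^i(B^*(Q,S_K))\Bigr)^{W_K}.
\end{equation}
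The sum is over conjugacy classes of tori of dimension~$r-m$. The summand for~$K$ is $(\dim K)$-pure, and it vanishes if and only if $H^i(B^*(Q,S_K))$ does.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{thm:duflot} to the sets~$U\cap C$ and pass to the limit. This gives short exact sequences of complexes
\begin{equation}\label{eq:ses}
 0\to A^*(Q,Q_{m-1})\to A^*(Q,Q_m)\to A^*(Q,Q_m\setminus Q_{m-1})\to0.
\end{equation}
Tensoring with~$R_K$ and taking $W_K$-invariants commute with direct limits and with cohomology. By Lemma~\ref{thm:stratum}\,\ref{str1}, the $i$-th cohomology of the last complex is therefore~\eqref{eq:graded}. In the notation of the proof of that lemma, $H^i(B^*(Q,S_K))$ is an $R_{Z'}$-module concentrated in finitely many degrees. Purity thus follows from Lemma~\ref{thm:pure}\,\ref{pure1}.

By Lemma~\ref{thm:pure}\,\ref{pure2}, the connecting maps in the cohomology sequences of~\eqref{eq:ses} vanish. Hence the modules $H^i(A^*(Q,Q_m))$ filter $H^i(A^*(Q,Q))$ with the stated quotients. The latter module is $\Ext_R^i(H_G^*(X),R)[\dim G]$ by~\eqref{eq:A-AB} and Theorem~\ref{thm:ext}.

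Finally, suppose that $M=R_K\otimes H^i(B^*(Q,S_K))$ is non-zero. Choose $v\in M$ and an $R_K$-linear map $\lambda\colon M\to R_K$ with $\lambda(v)\ne0$. For $a\in R_K$ we have
\[
 \lambda\Bigl(\sum_{w\in W_K}w(av)\Bigr)=\sum_{w\in W_K}w(a)\,\lambda(wv).
\]
The group~$W_K$ acts faithfully on~$R_K$. By Dedekind's independence of characters, the right-hand side is non-zero for some~$a$. So $M^{W_K}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Theorem~\ref{thm:filtration}, the Krull dimension of the module $\Ext_R^i(H_G^*(X),R)$ is the largest~$\dim K$ for which $H^i(B^*(Q,S_K))\ne0$, and the module is zero if there is no such~$K$. Condition~\eqref{eq:syz-ext} therefore says that $H^i(B^*(Q,S_K))=0$ whenever $i\ge1$ and $r-\dim K<i+j$.
\end{proof}

We now show that the covers~$S_K$ can be avoided if $X_{r-1}$ is small. Put $d=\dim G/T$, and let $\LL$ be the sheaf on~$Q$ associated with
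\[
 U\mapsto\bigoplus_{q\le d}H^q(U\setminus Q_{r-1}).
\]
Let $\iota_m$ be the inclusion of $Q_m\setminus Q_{m-1}$, and set $\FF_m=R\iota_{m*}\mathbb D\,\iota_m^*\LL$, where $\mathbb D$ denotes the Verdier dual. These complexes depend only on~$d$ and the filtered space~$Q$.

\begin{proposition}\label{thm:stable}
Assume that $X_{r-1}$ has codimension greater than~$d$ in~$X$. Then $H_G^*(X)$ is a $j$-th syzygy if and only if $H^i(B^*(Q;\FF_m))=0$ for all~$m$ and all $i>\max(m-j,0)$.
\end{proposition}

\begin{proof}
Let $V\subset X$ be open and $G$-stable. The restriction $H_G^q(V)\to H_G^q(V\setminus X_{r-1})$ is surjective. To see this, apply Lemma~\ref{thm:duflot} with~$m=r$ and \ref{H5} to~$\tilde X$, and take invariants of the deck transformation. For $q\le d$ the restriction is also injective, since $H_G^q(V,V\setminus X_{r-1})$ vanishes by duality and the codimension hypothesis. Hence $\LL=\bigoplus_{q\le d}\HH^q$, where $\HH^q$ is the sheaf associated with $U\mapsto H_G^q(\pi^{-1}(U))$.

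Fix~$K$. Let $\Sigma=S_K/W_K\subset Q$, and let $g\colon S_K\to\Sigma$ be the projection. Restricting an equivariant class of degree~$q$ to the points of~$X^{(K)}$ gives a locally constant, $N(K)$-equivariant function with values in~$R_K^q$. This defines a map of sheaves
\[
 \HH^q|_\Sigma\to(R_K^q\otimes g_*\R)^{W_K}.
\]
For $x\in X^{(K)}$ the fibre of~$g$ over~$\pi(x)$ is $W_K/W_x$, where $W_x$ is the image of~$N_{G_x}(K)$. On stalks we therefore get Borel's isomorphism $H^q(BG_x)\cong(R_K^q)^{W_x}$. Thus
\begin{equation}\label{eq:L}
 \LL|_\Sigma\cong(R_K^{\le d}\otimes g_*\R)^{W_K}.
\end{equation}

The $R$-module~$R_T$ is generated in degrees at most~$d$, and so is its quotient~$R_K$. The image of~$R$ in~$R_K$ consists of invariants. Since $W_K$ acts faithfully, each of its irreducible representations occurs in~$R_K$, and hence already in~$R_K^{\le d}$. So each of the representations $R_K^{\le d}$ and~$\R[W_K]$ is a direct summand of a finite sum of copies of the other. By~\eqref{eq:L} the same holds for the sheaves $\LL|_\Sigma$ and~$g_*\R$, and then for their Verdier duals.

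As $g$ is proper, $\mathbb D\,g_*\R=Rg_*\omega_{S_K}$. The functor $\FF\mapsto H^i(B^*(Q;\FF))$ is additive. We conclude that $H^i(B^*(Q;\FF_m))=0$ if and only if $H^i(B^*(Q,S_K))=0$ for all~$K$ of dimension~$r-m$. Theorem~\ref{thm:zero} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}\,\ref{cl1}]
If $G$ is a torus, then $Q_m\setminus Q_{m-1}$ is the disjoint union of the~$S_K$ with $\dim K=r-m$. The condition in Theorem~\ref{thm:zero} becomes
\begin{equation}\label{eq:torus-zero}
 H^i\bigl(B^*(Q,Q_m\setminus Q_{m-1})\bigr)=0\qquad\text{for all~$m$ and all $i>\max(m-j,0)$.}
\end{equation}
For any~$G$ we have $B^i(Q,S_T)=0$ for~$i>0$, because $S_T$ maps to~$Q_0$. In rank~$1$ only the trivial torus is left, for which $S_K=Q\setminus Q_0$. So \eqref{eq:torus-zero} is again the criterion. The last assertion is Proposition~\ref{thm:stable}.
\end{proof}

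\section{Positive characteristic and integer coefficients}\label{sec:p}

We now work in setting~$(p)$. We assume that $X$ is connected and that $T$ acts effectively.

\subsection{Faces}

The faces of~$Q$ are ordered by inclusion. For a face~$P$ of rank~$m$, let $\dot P$ be the component of $Q_m\setminus Q_{m-1}$ whose closure it is, and let $K_P$ be the common value of~$T_x[p]$ over~$\dot P$. We put $X^P=\pi^{-1}(P)$ and $n_P=\dim X^P$.

\begin{lemma}\label{thm:faces}
\leavevmode
\begin{enumroman}
\item The sets~$X^P$ are exactly the components of the fixed point sets~$X^K$ for $K\subset T[p]$. In particular, $Q$ is a face, and it is the only one of rank~$r$.
\item\label{faces2} A face~$P$ is the disjoint union of the~$\dot O$ with $O\le P$. The components of the intersection of two faces are faces.
\item\label{faces3} There are finitely many faces, and each~$X^P$ is of finite type. For $O\le P$ the orientation system of~$X^P$ restricts to that of~$X^O$.
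\end{enumroman}
\end{lemma}

\begin{proof}
Let $Y$ be a component of~$X^K$. Enlarging~$K$, we may assume that it is the full subgroup of~$T[p]$ acting trivially on~$Y$, say of rank~$r-m$. The set $Y^\circ=\{\,y\in Y\mid T_y[p]=K\,\}$ contains the principal orbits of~$Y$. By the principal orbit theorem \cite[Thm.~IV.3.1]{Bredon:groups} it is dense in~$Y$ and has connected image in~$Q$. It is open and closed in $X_m\setminus X_{m-1}$ because $T_x[p]$ is locally constant there. Thus $\pi(Y^\circ)=\dot P$ and $Y=X^P$ for some face~$P$. All faces arise in this way, since any~$x$ lies in~$Y^\circ$ for the component~$Y$ of~$X^{T_x[p]}$ containing it. For $Y=X$ we have $K=1$ by effectiveness.

If $\dot O$ meets~$P$, then $K_P\subset K_O$, whence $X^O\subset X^P$. For two faces $P$ and~$F$, the set $X^P\cap X^F$ is open and closed in~$X^{K_PK_F}$. This proves~\ref{faces2}.

For $p=2$ all orientation systems are trivial. For odd~$p$ the normal bundle of~$X^O$ in~$X^P$ has an invariant complex structure, as $K_O$ acts on it without non-zero fixed vectors. The finiteness statements follow from Smith theory, applied to~$\tilde X$ for odd~$p$ and to~$X$ for~$p=2$. In the latter case a manifold has finite-dimensional cohomology if and only if its orientation cover does.
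\end{proof}

We write
\begin{equation}\label{eq:E}
 E^i_P=H^i(AB_c^*(X^P))\cong\Ext_R^i(H_T^*(X^P),R)[n_P].
\end{equation}
This graded vector space is bounded below and finite-dimensional in each degree. The next lemma is a variant of \cite[Cor.~3.4]{F:quot}; see also \cite[Sec.~8]{AFP3} and \cite[Sec.~2]{Chaves}.

\begin{lemma}\label{thm:support}
$H_T^*(X)$ is a $j$-th syzygy if and only if $E_P^i=0$ for all faces~$P$ and all $i>\max(\rank P-j,0)$.
\end{lemma}

\begin{proof}
Identify $H^2(BT)$ with the dual of~$T[p]$. For a prime~$\pp\subset R$ let $K(\pp)\subset T[p]$ be the common kernel of the linear forms in~$\pp$. Then $\height\pp\ge r-\rank K(\pp)$, and the localization theorem \cite[Ch.~3]{AP} gives
\begin{equation}\label{eq:localization}
 H_T^*(X)_\pp\cong H_T^*(X^{K(\pp)})_\pp.
\end{equation}

Assume the vanishing condition, and let $\pp\in\Supp\Ext_R^i(H_T^*(X),R)$ with~$i\ge1$. By~\eqref{eq:localization} we have $E_P^i\ne0$ for some component~$X^P$ of~$X^{K(\pp)}$. Hence $\height\pp\ge\rank P\ge i+j$, which is~\eqref{eq:syz-ext}.

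Conversely, assume~\eqref{eq:syz-ext} and let $E_P^i\ne0$ with~$i\ge1$. Choose a splitting~\eqref{eq:splitting} for $K=K_P$. The $R$-module
\begin{equation}\label{eq:kuenneth}
 H_{K\times T'}^*(X^P)=H^*(BK)\otimes H_{T'}^*(X^P)
\end{equation}
is a finite sum of shifted copies of~$H_T^*(X^P)$ by the Leray--Hirsch theorem. It is also a finite sum of shifted copies of $R_{T''}\otimes H_{T'}^*(X^P)$. So $\Ext_R^i(H_T^*(X^P),R)$ has the same support as
\[
 R_{T''}\otimes\Ext^i_{R_{T'}}\bigl(H_{T'}^*(X^P),R_{T'}\bigr).
\]
The second factor is graded and non-zero. This support therefore contains the prime~$\pp$ generated by~$H^2(BT')$. We have $K(\pp)=K$, so $\pp\in\Supp\Ext_R^i(H_T^*(X),R)$ by~\eqref{eq:localization}. Thus $\rank P=\height\pp\ge i+j$.
\end{proof}

\subsection{A resolution}

For a face~$P$ and $s\ge0$ we set
\[
 L_s(P)=\bigoplus_{Q=F_0>F_1>\dots>F_s}A^*(P,F_s),
\]
where the sum runs over chains of faces. Let $L_s(P)\to L_{s-1}(P)$ be the alternating sum of the maps that omit one of $F_1,\dots,F_s$. Omitting~$F_s$ is accompanied by the push-forward along $F_s\subset F_{s-1}$. Over~$\dot Q$ the isotropy groups are finite of order prime to~$p$, so $A^*(P,\dot Q)=B^*(P,\dot Q)$ by~\ref{H3}. Restriction to~$\dot Q$ thus maps $L_0(P)=A^*(P,Q)$ to~$B^*(P,\dot Q)$.

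\begin{proposition}\label{thm:resolution}
For each face~$P$, the sequence of complexes
\begin{equation}\label{eq:resolution}
 0\to L_r(P)\to\dots\to L_1(P)\to L_0(P)\to B^*(P,\dot Q)\to0
\end{equation}
is exact. Moreover, for any face~$F$,
\begin{equation}\label{eq:APF}
 H^i(A^*(P,F))\cong\bigoplus_OE_O^i[r-n_F],
\end{equation}
where $O$ runs through the components of~$P\cap F$.
\end{proposition}

\begin{proof}
Direct limits are exact. It therefore suffices to prove, for each locally closed~$D\subset Q$, that the analogous complex with terms
\[
 \bigoplus_{Q=F_0>\dots>F_s}\hT{F_s\cap D}
\]
resolves $\hT{\dot Q\cap D}$. By Lemmas~\ref{thm:duflot} and~\ref{thm:faces}\,\ref{faces2}, the module $\hT{F\cap D}$ is filtered by the submodules $\hT{F\cap D_m}$, naturally in~$F$. The $m$-th quotient is the sum of the $\hT{\dot O\cap D}$ over all faces $O\le F$ of rank~$m$. So the associated graded complex is
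\[
 \bigoplus_O\hT{\dot O\cap D}\otimes\tilde C_{\bullet-1}\bigl(\{\,F\mid O\le F<Q\,\}\bigr),
\]
where $\tilde C_\bullet$ denotes the augmented chain complex of a poset. For $O\ne Q$ the poset has a least element, and the summand is exact. For $O=Q$ the poset is empty, and the summand is $\hT{\dot Q\cap D}$, placed at~$s=0$. This proves the first claim.

As $U$ and~$C$ vary in the definition of~$A^i(P,F)$, the sets $U\cap F$ run through all open neighbourhoods of~$(P\cap F)_i$ in~$F$, and the sets $C\cap F$ through all compact subsets of $F\setminus P_{i-1}$. Formula~\eqref{eq:A-AB} for the $T$-manifold~$X^F$ and Lemma~\ref{thm:faces}\,\ref{faces3} now give
\[
 A^*(P,F)\cong\bigoplus_OAB_c^*(X^O)[r-n_F].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $P$ be a face and $k$ an integer such that $E_O^i=0$ for all $O\le P$ and all~$i>k$. By~\eqref{eq:APF}, no~$L_s(P)$ has cohomology above position~$k$. Cutting \eqref{eq:resolution} into short exact sequences, we obtain
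\begin{align}
 H^i(B^*(P,\dot Q))&=0\qquad\text{for $i>k$,}\label{eq:above}\\
 H^k(B^*(P,\dot Q))&=\coker\bigl(H^k(L_1(P))\to H^k(L_0(P))\bigr).\label{eq:top}
\end{align}

Put $d(P)=\max(\rank P-j,0)$; this function is order-preserving. If $H_T^*(X)$ is a $j$-th syzygy, then Lemma~\ref{thm:support} lets us take $k=d(P)$, and \eqref{eq:above} is the desired vanishing.

Otherwise there is, by the same lemma, a minimal face~$P$ such that $E_P^k\ne0$ for some $k>d(P)$. Take $k$ as large as possible. By minimality, $E_O^i=0$ for $O<P$ and~$i\ge k$. Hence \eqref{eq:top} applies, and only the faces~$F\ge P$ contribute to~$H^k(L_1(P))$. So $H^k(B^*(P,\dot Q))$ is the cokernel of a degree-preserving map
\[
 \bigoplus_{P\le F<Q}E_P^k[r-n_F]\longrightarrow E_P^k[r-n].
\]
Since $X$ is connected, $n_F<n$ for all $F<Q$. The source thus vanishes in the lowest degree in which the target is non-zero. It follows that $H^k(B^*(P,\dot Q))\ne0$.
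\end{proof}

\subsection{Integer coefficients}

Assume that $X$ is of finite type over~$\Z$. By the \emph{orbit data} of~$X$ we mean the space~$Q$ together with the isomorphism type of the isotropy group of each orbit. They determine the filtration of~$Q$ in every characteristic. They also determine the numbers
\[
 n_P=\dim P+r-\min_{x\in X^P}\dim T_x.
\]

\begin{proposition}\label{thm:hilbert}
For every field~$\kk$, the orbit data determine the Hilbert series of~$H_T^*(X;\kk)$.
\end{proposition}

\begin{proof}
For a finitely generated graded $R$-module~$M$, a free resolution gives the identity of rational functions
\[
 \sum_i(-1)^i\Hilb\bigl(\Ext_R^i(M,R),t\bigr)=(-1)^rt^{-2r}\Hilb(M,t^{-1}).
\]
It therefore suffices to determine the left-hand side for $M=H_T^*(X)$. In characteristic~$0$ this is done by Theorem~\ref{thm:filtration}, as all~$W_K$ are trivial.

In characteristic~$p$, set $e_P=\sum_i(-1)^i\Hilb(E_P^i,t)$. Proposition~\ref{thm:resolution} yields
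\[
 \sum_i(-1)^i\Hilb\bigl(H^i(B^*(P,\dot Q)),t\bigr)
 =\sum_{Q=F_0>\dots>F_s}(-1)^s\,t^{\,r-n_{F_s}}\sum_Oe_O,
\]
where $O$ runs through the components of~$P\cap F_s$. The left-hand side and the coefficients on the right are determined by the orbit data. Only faces $O\le P$ occur. The coefficient of~$e_P$ is $t^{r-n}$ plus terms of higher degree, so it is non-zero. This triangular system determines all~$e_P$, in particular~$e_Q$, and we conclude by~\eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:Z}]
For fields the claim follows from Theorems~\ref{thm:classification}\,\ref{cl1} and~\ref{thm:p}. Let $M=H_T^*(X;\Z)$ and $j\ge1$. If $M$ is a $j$-th syzygy, then it has no $\Z$-torsion. By the universal coefficient theorem, the latter holds if and only if $H_T^*(X;\F_p)$ and $H_T^*(X;\Q)$ have the same Hilbert series for all~$p$. Proposition~\ref{thm:hilbert} shows that this depends only on the orbit data.

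Suppose that $M$ has no $\Z$-torsion. Then $M/pM=H_T^*(X;\F_p)$, and at a prime ideal containing~$p$, reduction modulo~$p$ lowers both depth and height by one. By~\eqref{eq:depth}, $M$ is a $j$-th syzygy if and only if $H_T^*(X;\Q)$ is a $j$-th syzygy and each $H_T^*(X;\F_p)$ is a $(j-1)$-st syzygy. These conditions again depend only on the orbit data.
\end{proof}

\section{Relation to previous work}\label{sec:previous}

\subsection{Locally standard actions}

For a locally standard torus action, each face~$P$ is a topological manifold with boundary, and $\dot P$ is its interior. The direct image of~$\omega_{\dot P}$ is then the orientation system of~$P$, up to a shift. Hence both $B^*(Q,\dot P)$ and $B^*(P,\dot Q)$ are shifts of Franz's complex $B_c^*(P;\tilde\kk)$. Theorem~\ref{thm:zero} thus specializes to \cite[Thm.~5.5]{F:quot}, which is Poincaré dual to \cite[Thm.~1.3]{F:quot}. Theorem~\ref{thm:p} shows that the same statement holds in every characteristic.

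\subsection{Actions of \texorpdfstring{$p$}{p}-tori}

Let a closed subgroup~$\Gamma\subset T$ act effectively on a connected manifold~$Y$ of finite type. The $T$-manifold $T\times_\Gamma Y$ has the same orbit space, isotropy groups and equivariant cohomology as~$Y$. So Theorem~\ref{thm:p} holds for the $R$-module~$H_\Gamma^*(Y)$, and in particular for all effective actions of~$\Gamma=T[p]$. For $p=2$ the syzygy orders over~$R$ and over~$H^*(B\Gamma)$ agree \cite[Sec.~10.1]{AFP3}, and the locally standard case is Chaves' theorem \cite{Chaves}.

\subsection{Freeness and torsion-freeness}

Orbit space criteria for freeness are known for several classes of torus actions. See Masuda--Panov \cite{MP} for torus manifolds, and Ayzenberg--Masuda \cite{AM} and Wardenski \cite{Wardenski} for actions of positive complexity in general position. Torsion-freeness was characterized by Goertsches--Rollenske \cite{GR}. These results concern the cases $j\ge r$ and~$j=1$.

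Several ingredients of our proofs have a history. The short exact sequences in Lemma~\ref{thm:duflot} originate with Duflot \cite{Duflot}, and the dimension argument for them is that of \cite{AFP2}, which goes back to Atiyah. Duflot's filtration was used to study depth in \cite{GR} and local cohomology by Cameron \cite{Cameron}. Describing a stratum of constant isotropy rank through the fixed points of a torus, as in Lemma~\ref{thm:stratum}, follows \cite{GR} and \cite{F:nonab}; for maximal rank it is also due to Baird \cite{Baird}.

We have not treated non-abelian groups in positive characteristic. We also do not claim that the bound in Proposition~\ref{thm:stable} is optimal when $\dim G/T>2$.

\section{Examples}\label{sec:examples}

\subsection{Non-abelian groups}

Here we prove Theorem~\ref{thm:classification}\,\ref{cl2}. Coefficients are real, and $G$ is non-abelian of rank~$r\ge2$.

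Choose a root~$\alpha$. Let $K\subset T$ be the image of its coroot, and let $H\subset N(T)$ be the preimage of the group generated by the reflection~$s_\alpha$. This reflection acts trivially on $L=T/K$, so $H/K$ is abelian. As $L$ is divisible, we can fix an isomorphism $H/K\cong L\times\Z/2$. Let $S$ be the unit sphere in the $H$-module $\mathfrak g_\alpha\oplus\R$, where $\mathfrak g_\alpha$ is the real two-dimensional root space and $\R$ is trivial. Then $S/K=[-1,1]$, and $H/K$ acts trivially on this interval.

Let $N$ be $\R P^3\mathbin{\#}\R P^3$ with an open ball removed. It is orientable and acyclic over~$\R$, and its boundary is a $2$-sphere. Choose a smooth function $\rho\colon N\to[0,\infty)$ with regular value~$0$ and $\rho^{-1}(0)=\partial N$. Set
\[
 M=\{\,(x,z)\in N\times\C\mid|z|^2=\rho(x)\,\}\times(S^2)^{r-2}.
\]
The torus $L\cong(S^1)^{r-1}$ acts on this closed orientable manifold by rotating~$z$ and the spheres. The first factor is homeomorphic to the boundary of the acyclic manifold~$N\times D^2$, so it is a real homology $4$-sphere. Hence $M$ has no cohomology in odd degrees.

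For a double cover $N'\to N$, the pull-back $M'=M\times_NN'$ carries an action of $L\times\Z/2$, hence of~$H$. We define
\[
 X(N')=G\times_H(M'\times S).
\]
This is a closed connected $G$-manifold with orbit space $N\times[-1,1]^{r-1}$. It is orientable because the elements of~$H\setminus T$ reverse the orientations of~$\mathfrak g/\mathfrak t$ and~$S$ and preserve that of~$M'$. Any two double covers of~$N$ are locally isomorphic. Therefore any two of the manifolds~$X(N')$ are equivariantly diffeomorphic locally over the orbit space. The point $[g,y,s]$ has infinite isotropy if and only if $s$ is a pole or $L_y$ is non-trivial. These points form a set of codimension~$2$.

For the trivial cover we get $X=G\times_T(M\times S)$. Since $M\times S$ has no odd cohomology, $H_G^*(X)=H_T^*(M\times S)$ is free over~$R_T$, hence over~$R$.

For~$X'$ we take the cover induced by $S^1\times S^2\to\R P^3\mathbin{\#}\R P^3$. Then $N'$ is $S^1\times S^2$ minus two balls. A generator $u\in H^1(N')$ changes sign under the deck transformation because $H^1(N)=0$. Pull it back along the $T$-invariant map $M'\times S\to N'$, and regard $\alpha$ as an element of~$H^2(BT)$. Then
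\[
 \alpha u\in H_T^3(M'\times S)^{H/T}=H_G^3(X').
\]
Taking $z=\sqrt{\rho(x)}$ and a pole in each sphere gives a continuous section $N'\to(M'\times S)^K$. Along it, $\alpha u$ restricts to the non-zero element $\alpha|_K\otimes u$ of $R_K\otimes H^*(N')$. So $\alpha u\ne0$. On the other hand, $(M'\times S)^T$ is a disjoint union of $2$-spheres, on which every class of odd degree vanishes. By the localization theorem, $\alpha u$ is a torsion element over~$R_T$, and hence over~$R$. This completes the proof.\qed

\smallskip

One can see how Theorem~\ref{thm:zero} tells the two actions apart. For $G=SO(3)\times S^1$, the space~$S_K$ consists of two copies of the interior of~$N'$. Up to grading, $H^1(B^*(Q,S_K))$ is then the sum of two copies of the cokernel of $H_*(\partial N')\to H_*(N')$. This cokernel is zero for~$X$ and non-zero for~$X'$.

\subsection{The hypotheses for torus actions}\label{sec:hypotheses}

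Let $Y_0=S^1\times S^2$ and $Y_1=S^3$ be the trivial circle bundle and the Hopf bundle over~$S^2$.

Their suspensions are $S^1$-spaces with the same orbit data and two fixed points each. Their Betti sums are $4$ and~$2$, so only the second has free equivariant cohomology. Hence there is no quotient criterion for general singular spaces.

Effectiveness cannot be dropped from Theorem~\ref{thm:p}. Let $T=T''\times T'=S^1\times S^1$ act on $Y_a\times S^2$, where $T''$ acts on~$Y_a$ through the $p$-th power map and $T'$ rotates~$S^2$. Let $V_a$ be the complement of one principal orbit. For both values of~$a$ the orbit space is $S^2\times[-1,1]$ minus an interior point, and the isotropy groups agree. As in~\eqref{eq:kuenneth}, $H_T^*(V_a;\F_p)$ is free if and only if $H_{T'}^*(V_a;\F_p)$ is free over~$R_{T'}$. By Theorem~\ref{thm:p} for~$T'$, this means that the homology of the boundary of
\[
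 V_a/T'=(Y_a\times[-1,1])\setminus(\text{a fibre in }Y_a\times\{0\})
\]
surjects onto~$H_*(V_a/T')$. For $a=0$ it does, by the Künneth formula. For $a=1$ the boundary has no homology in degree~$2$, whereas $H_2(V_1/T')\ne0$ by Alexander duality.

The manifold~$V_a$ lies over a face of the effective $T$-manifold $V_a\times\C$, where $T''$ acts on~$\C$ by scalars. This is why the complexes in Theorem~\ref{thm:p} have to involve the surroundings of a face, and not only the face itself.

\end{document}
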